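\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\title[Bernoulli property and horseshoes for random dynamical systems]{Bernoulli property and horseshoes along any infinite sequence for random dynamical systems without hyperbolicity}
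\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random dynamical systems; Bernoulli property; horseshoes; two-point motion; Galerkin--Navier--Stokes equations.}
\subjclass[2020]{37H05, 37A35, 37B40, 60H10}

\begin{document}

\begin{abstract}
We determine the chaotic structure of an i.i.d.\ continuous random dynamical system on a Polish space whose two-point motion is geometrically ergodic. First, the system is isomorphic, over the noise, to the product of the noise with a nontrivial Bernoulli shift. Second, along any increasing sequence of times it has a horseshoe, at a subsequence of positive lower density, on any two sets charged by the two-point stationary measure. Along a sufficiently sparse arithmetic progression the horseshoe can be chosen invariant. No hyperbolicity, differentiability, compactness or finite dimensionality is assumed. We verify the hypothesis for a class of hypoelliptic stochastic differential equations with positive top Lyapunov exponent. In particular, the chaotic Galerkin truncations of the 2D stochastic Navier--Stokes equations are Bernoulli over the noise and have full horseshoes on any two disjoint balls. The last statement was conjectured by Huang and Zhang.
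\end{abstract}
\maketitle

\section{Introduction}

A basic problem about a chaotic system is to decide how closely it resembles coin tossing. There are two classical forms of resemblance: the system may contain a horseshoe, or it may be isomorphic to a Bernoulli shift. For smooth deterministic systems both are obtained from hyperbolicity, by the theorems of Katok \cite{Ka1} and Pesin \cite{Pe}. In the presence of zero Lyapunov exponents both may fail. There are smooth K-automorphisms which are not Bernoulli \cite{Ka2}, and minimal Cantor systems of positive entropy occur as isolated invariant sets of $C^\infty$ diffeomorphisms \cite{LT}. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR} showed that, for smooth volume-preserving diffeomorphisms, exponential mixing can replace hyperbolicity in the proof of the Bernoulli property.

For random dynamical systems of large or infinite dimension, one can seldom exclude zero exponents, and the theory has been built on entropy instead. Huang and Lu \cite{HL} proved that positive entropy gives Li--Yorke chaos and a weak horseshoe. Liu, Tan and Zhang \cite{LTZ} obtained mean Li--Yorke chaos along any infinite sequence. Huang and Zhang \cite{HZ} found full horseshoes in the Galerkin truncations of the 2D stochastic Navier--Stokes equations. Their argument does not locate the horseshoes, and they conjectured that there is one on any two disjoint closed balls. The horseshoes of \cite{HL,HZ} are not asserted to be invariant sets. Horseshoes with hyperbolic geometry have been constructed for random circle maps \cite{LTT} and for the random standard map \cite{Te}.

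Entropy alone cannot give the classical structures. For instance, the product of an irrational rotation, regarded as the noise, with a strictly ergodic K-subshift has just one invariant measure, so it contains no invariant horseshoe. It is therefore natural to ask whether genuine noise produces these structures without any help from hyperbolicity. In this paper we show that it does, as soon as the motion of two points under the same noise mixes exponentially fast.

The main difficulty is that one must control all itineraries at once, while mixing only concerns two times, and without invariant manifolds there is no Markov structure to iterate. We expand the probability of an itinerary into clusters, and show that the two-point motion alone bounds the second moment of a cluster of any length (Proposition \ref{expansion}). This gives the horseshoes. It also shows that every process of small entropy is close to a Bernoulli process (Proposition \ref{small}). Austin's weak Pinsker theorem \cite{Au} then extends the conclusion to the whole system.

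We now describe the setting. Let $X$ be a Polish space, $(\Omega_0,\PP_0)$ a Polish probability space which is not a point mass, and $(\Omega,\cF,\PP,\theta)$ the shift on $(\Omega_0,\PP_0)^{\Z}$. Let $f:\Omega_0\times X\to X$ be Borel and continuous in the second variable. For $s\leq t$ put
$$\phi_{s,t}=\phi_{s,t}(\omega)=f_{\omega_{t-1}}\circ\cdots\circ f_{\omega_s},\qquad \phi(t,\omega)=\phi_{0,t}(\omega).$$
We call $(X,\phi)$ an \emph{i.i.d.\ continuous random dynamical system}. Its \emph{two-point motion} is the Markov chain $(\phi_{0,t}x,\phi_{0,t}y)$, whose transition kernel we denote by $\sP$. Let $X^{(2)}=\{(x,y)\in X\times X:x\neq y\}$. For a signed measure $\Gamma$ on $X^{(2)}$ and a function $V\geq1$, write $\|\Gamma\|_V=\int V\,d|\Gamma|$.

\begin{defn}\label{H}
The system $(X,\phi)$ is \emph{two-point mixing} if $\sP(z,X^{(2)})=1$ for all $z\in X^{(2)}$, and there are a symmetric Borel function $V:X^{(2)}\to[1,\infty)$ and constants $C>0$, $\gamma\in(0,1)$ with the following properties.
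\begin{enumerate}[(H1)]
\item There is a probability measure $\pi$ on $X^{(2)}$ with $\|\delta_z\sP^t-\pi\|_V\leq C\gamma^tV(z)$ for all $z\in X^{(2)}$ and $t\geq0$.
\item There is a non-atomic probability measure $\lambda$ on $X$ with $\int V(x,x')\,d\lambda(x')\leq CV(x,y)$ for all $(x,y)\in X^{(2)}$.
\end{enumerate}
\end{defn}

Property (H1) is the usual conclusion of Harris' theorem. Property (H2) is a mild condition on the weight. It holds for $V\asymp d(x,y)^{-\alpha}$ on a compact manifold when $\alpha$ is small. Estimates of this kind are the standard route to quenched mixing \cite{DKK,BBP1}, and are known for instance for the Pierrehumbert model \cite{BCG} and the random standard map \cite{Te}.

A two-point mixing system has a unique stationary measure $\varrho$ (Lemma \ref{basic}). Let $\mathsf Z$ be the set of pairs $(\omega,(x_t)_{t\in\Z})$ with $x_{t+1}=f_{\omega_t}x_t$ for all $t$, and let $T$ be the shift on $\mathsf Z$. Let $\mu$ be the invariant measure under which each $x_t$ has law $\varrho$ and is independent of $(\omega_s)_{s\geq t}$. Thus $(\mathsf Z,\mu,T)$ is the natural extension of the skew product. The conditional law $\mu_\omega$ of $x_0$ given $\omega$ is the \emph{sample measure}.

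Our first theorem identifies this system up to isomorphism.

\begin{thm}\label{main1}
Let $(X,\phi)$ be a two-point mixing i.i.d.\ continuous random dynamical system. Then $h:=h_\mu(T|\cF)\in(0,\infty]$, and $(\mathsf Z,\mu,T)$ is isomorphic to the direct product of $(\Omega,\PP,\theta)$ with the Bernoulli shift of entropy $h$, by an isomorphism which preserves the coordinate $\omega$.
\end{thm}

So for a given noise, entropy is a complete invariant of these systems. The second theorem gives horseshoes at prescribed places and times. For Borel sets $U_1,\dots,U_r\subset X$ put
$$\beta(U_1,\dots,U_r)=\PP\{\omega:\mu_\omega(U_i)>0\text{ for }i=1,\dots,r\}.$$
By Lemma \ref{basic}, $\beta(U_1,U_2)>0$ if and only if $\pi(U_1\times U_2)>0$. If the maps preserve $\varrho$, then $\mu_\omega=\varrho$, and $\beta=1$ for all sets of positive measure.

\begin{thm}\label{main2}
Let $(X,\phi)$ be a two-point mixing i.i.d.\ continuous random dynamical system, let $U_1,\dots,U_r$ be disjoint Borel sets, and let $0<b<\beta(U_1,\dots,U_r)$. Then there is $n_0\in\N$ with the following properties.
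\begin{enumerate}[(a)]
\item Let $0=a_0<a_1<\cdots$ be integers with $a_k-a_{k-1}\geq n_0$. For $\PP$-a.e.\ $\omega$ there is a set $J(\omega)\subset\N$ of lower density at least $b$ such that, for every $s\in\{1,\dots,r\}^{J(\omega)}$, some $x\in X$ satisfies
$$\phi(a_k,\omega)x\in U_{s(k)}\quad\text{for all }k\in J(\omega).$$
Hence the same holds for every strictly increasing sequence, with $b/n_0$ in place of $b$.
\item Let $n\geq n_0$. There is a measurable family of sets $J(\omega)\subset\Z$, with $J(\theta^n\omega)=J(\omega)-1$, such that the following holds for $\PP$-a.e.\ $\omega$. The set $J(\omega)$ has a density, which is at least $b$, and for every $s\in\{1,\dots,r\}^{J(\omega)}$ there is a complete orbit $(x_t)_{t\in\Z}$ with $x_{kn}\in U_{s(k)}$ for all $k\in J(\omega)$.
\item If in addition the maps $f_{\omega_0}$ are injective, there is a random compact set $K$ with $\phi(n,\omega)K(\omega)=K(\theta^n\omega)$ such that the itinerary map $K(\omega)\to\{1,\dots,r\}^{J(\omega)}$ is well defined, continuous and onto, and carries $\phi(n,\omega)$ to the shift.
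\end{enumerate}
\end{thm}

To apply these results, consider on $\R^d$, $d\geq2$, the equation
\begin{equation}\label{sde}
dx=\big(B(x,x)-Ax\big)\,dt+G\,dW_t,
\end{equation}
where $B$ is bilinear, $G$ is a constant matrix and $W$ is a standard Brownian motion. Put $B_ex=B(e,x)+B(x,e)$, and call a vector $e$ \emph{null} if $B(e,e)=0$. We assume the following.
\begin{enumerate}[(E1)]
\item $\langle B(x,x),x\rangle=0$ for all $x$, and $A$ is symmetric and positive definite.
\item The null vectors span $\R^d$, and $E_j=\R^d$ for some $j$. Here $E_0$ is the range of $G$, and $E_{j+1}=E_j+\mathrm{span}\{B_ee':e,e'\in E_j\text{ null}\}$.
\item The Lie algebra generated by the matrices $B_e$, $e\in\R^d$, contains $\mathfrak{sl}_d(\R)$.
\end{enumerate}
The equation then has a unique stationary measure. Let $\lambda_1$ be its top Lyapunov exponent.

\begin{thm}\label{main3}
Assume {\rm(E1)--(E3)} and $\lambda_1>0$. For every $\tau>0$ the time-$\tau$ maps of \eqref{sde} form a two-point mixing system, and $\pi$ has full support. Hence Theorem \ref{main1} applies, and Theorem \ref{main2} applies to any two disjoint balls.

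This is the case for the Galerkin truncations at frequency $N\geq392$ of the 2D stochastic Navier--Stokes equations, with hypoelliptic forcing and sufficiently small viscosity. In particular the conjecture of Huang and Zhang \cite{HZ} is true.
\end{thm}

\begin{rem}
The horseshoes above are topological factors, and we do not claim that they are hyperbolic sets or that their entropy is close to $h$. Theorems \ref{main1} and \ref{main2} allow infinite-dimensional $X$, but we do not verify two-point mixing for the untruncated Navier--Stokes equations.
\end{rem}

Several ingredients have precedents. The use of the two-point motion to bound the second moment of a quenched correlation comes from \cite{DKK,BBP1}. The induction in the proof of Theorem \ref{main2} resembles the usual proof of the Lov\'asz local lemma. Approximation by independent blocks goes back to Shields \cite{Sh} and, in the relative setting, to Kieffer \cite{Ki}. In the proof of Theorem \ref{main3}, the Lyapunov function follows the idea of \cite{BS,BBP1}, and the control argument is the saturation method of \cite{JK}.

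The rest of the paper has three sections. Section \ref{s2} collects the results we quote and some first consequences of two-point mixing. Section \ref{s3} proves Propositions \ref{expansion} and \ref{small}. Section \ref{s4} proves the three theorems.

\section{Preliminary}\label{s2}

For $I\subset\Z$ we write $\omega_I=(\omega_t)_{t\in I}$, and we regard $\cF$ as a $\sigma$-algebra on $\mathsf Z$.

\subsection{Relatively Bernoulli extensions}
In this subsection $(\mathsf Z,\mu,T)$ may be any invertible ergodic extension of $(\Omega,\PP,\theta)$ on a standard probability space. A \emph{process} is a sequence $p_t=p_0\circ T^t$, $t\in\Z$. It is \emph{finite} if $p_0$ takes finitely many values, and then its relative entropy is
$$h(p|\cF)=\lim_{N\to\infty}\frac1NH(p_0,\dots,p_{N-1}|\cF).$$
For a fixed alphabet this quantity is continuous with respect to the distance $\mu(p_0\neq p_0')$.

An invariant $\sigma$-algebra $\cY\supset\cF$ is \emph{relatively Bernoulli} if it is generated by $\cF$ and an i.i.d.\ process independent of $\cF$. We say that a stationary pair $(\omega,p')$ is a \emph{randomized coding of the noise} if it has the same law as $(\omega,\Psi(\omega,\zeta))$. Here $\Psi$ is measurable and commutes with the shifts, and $\zeta$ is an i.i.d.\ sequence independent of $\omega$.

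We quote three results. The first combines two facts of Thouvenot's relative isomorphism theory: factors and relative $\bar d$-limits of relatively Bernoulli processes are relatively Bernoulli. See \cite{Th,Ki}, and also \cite{OW,Au}. The base may have infinite entropy.

\begin{thm}\label{thouvenot}
Let $p$ be a finite process on $\mathsf Z$. Suppose that for every $\delta>0$ there is a stationary triple $(\omega,p,p')$, with $p'$ in the alphabet of $p$, such that $(\omega,p)$ has its given law, $(\omega,p')$ is a randomized coding of the noise, and $p_0\neq p_0'$ with probability at most $\delta$. Then $\cF\vee\sigma(p)$ is relatively Bernoulli.
\end{thm}

\begin{thm}[Relative weak Pinsker theorem \cite{Au}]\label{austin}
For every $\epsilon>0$ there are an invariant $\sigma$-algebra $\cY\supset\cF$ with $h_\mu(T,\cY|\cF)<\epsilon$ and an i.i.d.\ process $\xi$ independent of $\cY$, such that $\cY$ and $\xi$ together generate the $\sigma$-algebra of $\mathsf Z$.
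\end{thm}

\begin{thm}[Relative generator theorem \cite{KW}]\label{generator}
If $\cY\supset\cF$ is invariant and $h_\mu(T,\cY|\cF)<\infty$, then $\cY=\cF\vee\sigma(p)$ for some finite process $p$.
\end{thm}

\subsection{The two-point motion}
From now until Section \ref{s43}, $(X,\phi)$ is two-point mixing. Replacing $\lambda$ by its normalized restriction to a compact set of positive measure, we may assume that $\lambda$ has compact support.

Taking $t=0$ in (H1) shows that $\pi(V)<\infty$. Integrating (H1) and enlarging $C$, we get for all $t\geq0$
\begin{equation}\label{gap}
\|\Gamma\sP^t\|_V\leq C\|\Gamma\|_V,\qquad\text{and}\qquad \|\Gamma\sP^t\|_V\leq C\gamma^t\|\Gamma\|_V\quad\text{if }\Gamma(X^{(2)})=0.
\end{equation}
Applying (H2) twice and using the symmetry of $V$ gives
\begin{equation}\label{energy}
\|\lambda\otimes\lambda\|_V\leq C^2V(x,y)\quad\text{for all }(x,y)\in X^{(2)}.
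\end{equation}
Since $\lambda\otimes\lambda$ and its images under $\sP^t$ do not charge the diagonal, the measures $(\phi_{s,t})_*\lambda$ are almost surely non-atomic.

\begin{lem}\label{basic}
Let $\varrho$ be the first marginal of $\pi$.
\begin{enumerate}[(i)]
\item For every initial law, the law of $\phi_{0,t}x$ converges to $\varrho$ in total variation. The measure $\varrho$ is the unique stationary measure, it is non-atomic, and $(\mathsf Z,\mu,T)$ is ergodic.
\item For every Borel set $U$, $\lambda(\phi_{-t,0}^{-1}U)\to\mu_\omega(U)$ in $L^2(\PP)$ as $t\to\infty$.
\item $\int\mu_\omega\otimes\mu_\omega\,d\PP(\omega)=\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (H1) and dominated convergence, $\Gamma\sP^t\to\Gamma(X^{(2)})\pi$ in total variation for every finite signed measure $\Gamma$ on $X^{(2)}$. Taking first marginals gives the convergence in (i). Uniqueness follows, and so does mixing of the stationary chain $(\omega_{t-1},x_t)$. Starting from $\lambda$ shows that $\varrho$ has no atoms.

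The conditional probability of $\{x_0\in U\}$ given $\omega_{[-t,\infty)}$ is $\varrho(\phi_{-t,0}^{-1}U)$. By the martingale theorem it converges to $\mu_\omega(U)$ in $L^2$. Moreover
$$\E\big|(\lambda-\varrho)(\phi_{-t,0}^{-1}U)\big|^2=\big((\lambda-\varrho)^{\otimes2}\sP^t\big)(U\times U)\to0,$$
which proves (ii). Finally,
$$\E[\mu_\omega(U)\mu_\omega(U')]=\lim_{t\to\infty}\big((\varrho\otimes\varrho)\sP^t\big)(U\times U')=\pi(U\times U'),$$
which proves (iii).
\end{proof}

\section{Two Fundamental Propositions}\label{s3}

\subsection{Conditioning on many windows}
Fix $n\geq1$ and integers $v_0<u_1\leq v_1<u_2\leq v_2<\cdots$ with $u_k-v_{k-1}\geq n$. We call $[u_k,v_k)$ the $k$th \emph{window}; it may be empty. Let $\cA$ be a finite alphabet. For $k\geq1$ and $i\in\cA$, let $g_k(i,x)\in[0,1]$ be a Borel function of $x\in X$ and of $\omega_{[u_k,v_k)}$. For $w\in\cA^{\N}$ define $Z_0=1$ and
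$$Z_k=Z_k(\omega,w)=\int\prod_{l=1}^kg_l(w_l,\phi_{v_0,u_l}x)\,d\lambda(x),\qquad m_k(i)=\int g_k(i,\phi_{v_{k-1},u_k}x)\,d\lambda(x).$$
The next proposition compares $Z_k/Z_{k-1}$ with $m_k(w_k)$. What matters is that the error is bounded uniformly over all words $w$, however long.

\begin{prop}\label{expansion}
There is a constant $D$, depending only on the data in Definition \ref{H}, with the following property. Put $\rho=|\cA|(D\gamma^n)^{1/2}$. There are random variables $\varepsilon_{k,j}\geq0$, $1\leq j<k$, such that $\varepsilon_{k,j}$ depends only on $\omega_{[v_{k-j-1},v_k)}$, $\|\varepsilon_{k,j}\|_{L^2}\leq\rho^j$, and
\begin{equation}\label{renewal}
|Z_k-m_k(w_k)Z_{k-1}|\leq\sum_{j=1}^{k-1}\varepsilon_{k,j}Z_{k-j-1}\quad\text{for all }w\text{ and }k.
\end{equation}
Consequently, let $0<c\leq1$ and $R_k=\sum_{j=1}^{k-1}c^{-j}\varepsilon_{k,j}$. If a word satisfies $Z_l\geq cZ_{l-1}$ for $1\leq l<k$, then
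\begin{equation}\label{ratio}
|Z_k-m_k(w_k)Z_{k-1}|\leq R_kZ_{k-1}.
\end{equation}
If $\rho\leq c/2$, then $\E R_k\leq2\rho/c$.
\end{prop}

\begin{proof}
Fix $w$. On finite signed measures on $X$ define the linear operators
$$L_k\nu=(\phi_{u_k,v_k})_*\big(g_k(w_k,\cdot)\,(\phi_{v_{k-1},u_k})_*\nu\big),\qquad Q\nu=\nu-\nu(X)\lambda.$$
Let $\nu_k=L_k\cdots L_1\lambda$. Then $Z_k=\nu_k(X)$ and $m_k(w_k)=(L_k\lambda)(X)$. From $\nu_{k-1}=Z_{k-1}\lambda+Q\nu_{k-1}$ we get
$$Q\nu_k=Z_{k-1}QL_k\lambda+QL_kQ\nu_{k-1},\qquad Q\nu_0=0.$$
Iterating this identity gives
\begin{equation}\label{cluster}
Z_k=m_k(w_k)Z_{k-1}+\sum_{j=1}^{k-1}\kappa_{k,j}Z_{k-j-1},\qquad\kappa_{k,j}=\big(L_kQL_{k-1}\cdots QL_{k-j}\lambda\big)(X).
\end{equation}
The coefficient $\kappa_{k,j}$ depends only on $w_{k-j},\dots,w_k$ and on $\omega_{[v_{k-j-1},v_k)}$.

\begin{claim}\label{moment}
$\E\kappa_{k,j}^2\leq(D\gamma^n)^j$.
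\end{claim}

\begin{proof}
Put $\sigma_0=L_{k-j}\lambda$ and $\sigma_i=L_{k-j+i}Q\sigma_{i-1}$ for $1\leq i\leq j$. These random measures have total variation at most $2^i$ and are almost surely non-atomic. So $\Gamma_i=\E[\sigma_i\otimes\sigma_i]$ is a finite signed measure on $X^{(2)}$, and $\E\kappa_{k,j}^2=\Gamma_j(X^{(2)})\leq\|\Gamma_j\|_V$.

Write $l=k-j+i$. The measure $\sigma_{i-1}$, the noise in $[v_{l-1},u_l)$ and the noise in $[u_l,v_l)$ are independent. Hence
$$\Gamma_i=\big((Q\otimes Q)\Gamma_{i-1}\big)\,\sP^{u_l-v_{l-1}}\,\mathsf M_l,$$
where $\mathsf M_l$ is the kernel
$$\mathsf M_l\big((x,y),\cdot\big)=\E\big[g_l(w_l,x)g_l(w_l,y)\,\delta_{(\phi_{u_l,v_l}x,\,\phi_{u_l,v_l}y)}\big].$$
We bound the three operations in turn. If $\Gamma$ has marginals $\Gamma'$ and $\Gamma''$, then
$$(Q\otimes Q)\Gamma=\Gamma-\Gamma'\otimes\lambda-\lambda\otimes\Gamma''+\Gamma(X^{(2)})\,\lambda\otimes\lambda.$$
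This measure has total mass zero. By (H2) and \eqref{energy}, its norm is at most $(1+C)^2\|\Gamma\|_V$. By \eqref{gap}, the second operation therefore multiplies the norm by at most $C\gamma^n$. Since $0\leq\mathsf M_l\leq\sP^{v_l-u_l}$, the third multiplies it by at most $C$. Thus
$$\|\Gamma_i\|_V\leq C^2(1+C)^2\gamma^n\|\Gamma_{i-1}\|_V.$$
In the same way $\|\Gamma_0\|_V\leq C^2\|\lambda\otimes\lambda\|_V<\infty$. The claim follows with
\[D=C^2(1+C)^2\max\{1,\,C^2\|\lambda\otimes\lambda\|_V\}.\qedhere\]
\end{proof}

Let $\varepsilon_{k,j}$ be the maximum of $|\kappa_{k,j}|$ over the $|\cA|^{j+1}$ choices of $w_{k-j},\dots,w_k$. Then
$$\E\varepsilon_{k,j}^2\leq|\cA|^{j+1}(D\gamma^n)^j\leq\rho^{2j},$$
and \eqref{cluster} gives \eqref{renewal}. If $Z_l\geq cZ_{l-1}$ for $l<k$, then $Z_{k-j-1}\leq c^{-j}Z_{k-1}$, which gives \eqref{ratio}. The bound on $\E R_k$ is a geometric series.
\end{proof}

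\subsection{Processes of small entropy}
Proposition \ref{expansion} makes the observations in different windows almost independent, provided that the gaps are longer than a constant times $\log|\cA|$. For a general process this needs gaps comparable to the windows. For a process of small entropy, the gaps take up only a small proportion of the time.

\begin{prop}\label{small}
For every $\delta>0$ there is $\epsilon>0$ with the following property. For every finite process $q$ on $\mathsf Z$ with $h(q|\cF)<\epsilon$, there is a stationary triple $(\omega,q,q')$, with $q'$ in the alphabet of $q$, such that $(\omega,q)$ has its given law, $(\omega,q')$ is a randomized coding of the noise, and $q_0\neq q_0'$ with probability at most $\delta$.
\end{prop}

Note that $\epsilon$ does not depend on the alphabet of $q$.

\begin{proof}
We may assume $\delta<1$. Put $\eta=\delta/7$ and $\epsilon=\frac1{10}\eta^2\log(1/\gamma)$. Let $\mathcal Q$ be the alphabet of $q$. The proof has three steps.

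\medskip\noindent{\bf Step 1.} In this step we describe the process in a long window by a small number of labels.

The $\sigma$-algebras $\sigma(x_{-R},\omega_{[-R,R)})$ increase with $R$ to the $\sigma$-algebra of $\mathsf Z$. So there are $R$ and a $\mathcal Q$-valued process $\tilde q$ such that $\tilde q_t$ is a fixed Borel function of $(x_{t-R},\omega_{[t-R,t+R)})$, and
$$\mu(q_0\neq\tilde q_0)\leq\eta,\qquad h(\tilde q|\cF)<\epsilon.$$
For $N>2R$, the \emph{name} $\mathbf q=(\tilde q_t)_{R\leq t<N-R}$ is a function of $x_0$ and $\omega_{[0,N)}$.

We check that $H(\mathbf q|\omega_{[0,N)})<\epsilon N$ for all large $N$. Choose $\epsilon'<\epsilon$ and $\ell$ with $H(\tilde q_{[0,\ell)}|\cF)<\epsilon'\ell$. By the martingale theorem, $H(\tilde q_{[0,\ell)}|\omega_{[-R',\ell+R')})<\epsilon'\ell$ for some $R'\geq R$. Cutting $[R',N-R')$ into intervals of length $\ell$ gives
$$H(\mathbf q|\omega_{[0,N)})\leq\epsilon'N+(2R'+\ell)\log|\mathcal Q|,$$
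as required.

Given $\omega_{[0,N)}$, call a name \emph{typical} if its conditional probability is at least $e^{-\epsilon N/\eta}$. There are at most $r=\lfloor e^{\epsilon N/\eta}\rfloor$ typical names. By Markov's inequality, $\mathbf q$ is typical with probability at least $1-\eta$. Number the typical names in lexicographic order, and put $\cA=\{0,1,\dots,r\}$. Let $\iota(\omega,x_0)\in\cA$ be the number of $\mathbf q$ if it is typical, and $0$ otherwise. A label $\iota\neq0$, together with $\omega_{[0,N)}$, determines the name.

Define
$$g(\omega,i,x)=(1-\eta)1_{\{\iota(\omega,x)=i\}}+c,\qquad c=\eta/|\cA|.$$
Then $g(\omega,\cdot,x)$ is the law of a \emph{noisy label}, which equals $\iota(\omega,x)$ with probability at least $1-\eta$.

Let $n=\lceil\eta N\rceil$ and $\rho=|\cA|(D\gamma^n)^{1/2}$. By the choice of $\epsilon$,
$$\frac{|\cA|\rho}c=\frac{|\cA|^3(D\gamma^n)^{1/2}}\eta\leq\frac{8\sqrt D}\eta\,\gamma^{\eta N/5}.$$
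Fix $N$ so large that the entropy bound above holds and
\begin{equation}\label{choice}
\frac{2|\cA|\rho}c\leq\eta,\qquad(1-\eta)\frac{N-2R}{N+n}\geq1-3\eta.
\end{equation}

\medskip\noindent{\bf Step 2.} In this step we define $q'$.

By Rokhlin's lemma there is a stationary random set $M\subset\Z$ whose gaps are at least $N+n$ and whose density is at least $(1-\eta)/(N+n)$. We take $M$ to be a factor of an i.i.d.\ sequence independent of $\omega$. The windows are the intervals $[u,u+N)$ with $u\in M$.

For $u\in M$, let $v$ be the right endpoint of the preceding window. Given $(\omega,M)$, choose a label $w'(u)$ with law
$$i\mapsto\int g(\theta^u\omega,i,\phi_{v,u}x)\,d\lambda(x),$$
independently for different $u$. If $w'(u)$ is the number of a typical name for $\theta^u\omega$, write that name on $[u+R,u+N-R)$. Write a fixed symbol at all remaining times. This defines a stationary process $q'$, and $(\omega,q')$ is a randomized coding of the noise.

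\medskip\noindent{\bf Step 3.} In this step we couple $q'$ with $q$.

Condition on $M$. Let $v_0$ be the first nonnegative right endpoint of a window, and number the later windows $[u_k,v_k)$, $k\geq1$. Start an orbit at time $v_0$ from a point with law $\lambda$, independent of the noise. Let $w_k$ be its noisy label in the $k$th window, the labels being independent given the orbit and the noise.

We are in the situation of Proposition \ref{expansion}, with $g_k=g(\theta^{u_k}\omega,\cdot,\cdot)$. Given $\omega$, the law of $(w_1,\dots,w_k)$ is $Z_k$, and the law of $w'(u_k)$ is $m_k$. Since $g\geq c$, every word satisfies $Z_l\geq cZ_{l-1}$ for all $l$. By \eqref{ratio}, the law of $w_k$ given $\omega$ and any values of $w_1,\dots,w_{k-1}$ is within $|\cA|R_k$ of $m_k$ in $\ell^1$.

Couple $w_k$ and $w'(u_k)$ maximally, one $k$ after another. Then choose the starting point of the orbit from its conditional law given $\omega$ and $(w_k)$. The orbit and the process $q'$ keep their conditional laws given $(\omega,M)$. By \eqref{choice},
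$$\PP\big(w_k\neq w'(u_k)\,\big|\,M\big)\leq|\cA|\,\E R_k\leq\eta.$$

Compute $\tilde q_t$ along this orbit for $t\geq v_0+R$, and give it a fixed value for smaller $t$. The point $x_{u_k}$ is independent of $\omega_{[u_k,\infty)}$, and by Lemma \ref{basic} its law tends to $\varrho$ in total variation. So the name in the $k$th window is typical with probability at least $1-\eta-o(1)$. If it is typical, if $w_k$ equals the true label, and if $w_k=w'(u_k)$, then $\tilde q=q'$ on $[u_k+R,v_k-R)$. These three events hold together with probability at least $1-3\eta-o(1)$. By \eqref{choice}, the intervals $[u_k+R,v_k-R)$ cover a set of times of density at least $1-3\eta$. Averaging over $M$, we obtain
$$\limsup_{m\to\infty}\frac1m\sum_{t=0}^{m-1}\PP(\tilde q_t\neq q_t')\leq6\eta.$$

Now average the first $m$ shifts of the law of $(\omega,\tilde q,q')$. These averages are tight, since the law of $\omega$ is fixed and $\mathcal Q$ is finite. Take a weak limit point as $m\to\infty$. It is stationary, and under it $\tilde q_0\neq q_0'$ with probability at most $6\eta$. Its $(\omega,q')$-marginal is the law defined in Step 2. By Lemma \ref{basic}(i), its $(\omega,\tilde q)$-marginal is the law of $(\omega,\tilde q)$ under $\mu$.

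Finally, join this limit with the law of $(\omega,q,\tilde q)$ under $\mu$, relatively independently over $(\omega,\tilde q)$. Then $q_0\neq q_0'$ with probability at most $7\eta=\delta$.
\end{proof}

\section{Proof of the main Theorems}\label{s4}

\subsection{Proof of Theorem \ref{main1}}
The system $(\mathsf Z,\mu,T)$ is ergodic by Lemma \ref{basic}, so the results of Section \ref{s2} apply.

\begin{claim}\label{allp}
For every finite process $p$ on $\mathsf Z$, the $\sigma$-algebra $\cF\vee\sigma(p)$ is relatively Bernoulli.
\end{claim}

\begin{proof}
Let $\delta>0$. Take $\epsilon$ from Proposition \ref{small}, and then $\cY$ and $\xi$ from Theorem \ref{austin}. Since $\cY$ and $\xi$ generate, there are a finite $\cY$-measurable process $q$ and a measurable function $F$, with values in the alphabet of $p$, such that
$$\mu\big(p_0\neq F(q_0,\xi)\big)\leq\delta.$$
Here $F$ may depend on the whole sequence $\xi$. We have $h(q|\cF)<\epsilon$, so Proposition \ref{small} gives a stationary triple $(\omega,q,q')$.

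Adjoin to this triple an independent copy of $\xi$. Under $\mu$ the process $\xi$ is independent of $(\omega,q)$, so $(\omega,q,\xi)$ has the same law in both systems. We may therefore adjoin $p$ as well, by a relatively independent joining over $(\omega,q,\xi)$. Put
$$p_t'=F\big(q_t',(\xi_{t+s})_{s\in\Z}\big).$$
Since $\xi$ is i.i.d.\ and independent of $(\omega,q')$, the pair $(\omega,p')$ is a randomized coding of the noise. Also $p_0\neq p_0'$ with probability at most $2\delta$. As $\delta$ is arbitrary, Theorem \ref{thouvenot} proves the claim.
\end{proof}

Apply Theorem \ref{austin} with $\epsilon=1$, obtaining $\cY$ and $\xi$. By Theorem \ref{generator} and Claim \ref{allp}, $\cY$ is generated by $\cF$ and an i.i.d.\ process $\xi'$ independent of $\cF$. The process $(\xi',\xi)$ is then i.i.d.\ and independent of $\cF$, and together with $\cF$ it generates. This is the required product structure, and the Bernoulli factor has entropy $h$.

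If $h=0$, that factor is trivial, so $\mu_\omega$ is almost surely a Dirac measure. By Lemma \ref{basic}(iii), $\pi$ would then be carried by the diagonal, which is impossible. Hence $h>0$. \qed

\subsection{Proof of Theorem \ref{main2}}
We proceed in three steps.

\medskip\noindent{\bf Step 1.} In this step we choose the constants and show that all finite itineraries occur at the good times.

Fix $b'$ with $b<b'<\beta(U_1,\dots,U_r)$. Since $\int\mu_\omega\,d\PP=\varrho$ and $\varrho$ is inner regular, there are compact sets $C_i\subset U_i$ and $c\in(0,1)$ with
$$\PP\{\min_i\mu_\omega(C_i)>2c\}>b'.$$
Let $\cA=\{0,1,\dots,r\}$. By Lemma \ref{basic}(ii) we can choose $n_0$ such that, with $\rho=|\cA|(D\gamma^{n_0})^{1/2}$,
\begin{equation}\label{nzero}
\PP\{\min_i\lambda(\phi_{0,t}^{-1}C_i)\geq2c\}\geq b'\ \text{ for all }t\geq n_0,\qquad\rho\leq\frac c2,\qquad\frac{2\rho}{c^2}\leq b'-b.
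\end{equation}
Given the sequence $(a_k)$, apply Proposition \ref{expansion} with $u_k=v_k=a_k$, $g_k(0,\cdot)=1$ and $g_k(i,\cdot)=1_{C_i}$ for $1\leq i\leq r$. Define
$$J(\omega)=\big\{k:\ \min_{1\leq i\leq r}m_k(i)\geq2c\ \text{ and }\ R_k\leq c\big\}.$$
Let $w$ be any word with $w_k=0$ for all $k\notin J(\omega)$. We show by induction that $Z_k\geq cZ_{k-1}$ for all $k$. If $w_k=0$, then $Z_k=Z_{k-1}$. Otherwise $k\in J(\omega)$, and \eqref{ratio} gives $Z_k\geq(2c-c)Z_{k-1}$. Hence, for every $s\in\{1,\dots,r\}^{J(\omega)}$ and every $m$,
\begin{equation}\label{positive}
\lambda\{x:\phi(a_k,\omega)x\in C_{s(k)}\text{ for all }k\in J(\omega),\ k\leq m\}>0.
\end{equation}
These sets are closed and decrease with $m$, and each meets the compact support of $\lambda$. So some point belongs to all of them.

\medskip\noindent{\bf Step 2.} In this step we estimate the density of $J(\omega)$, which completes the proof of (a).

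The events $\{\min_im_k(i)\geq2c\}$ depend on disjoint parts of the noise, and have probability at least $b'$. So almost surely they occur for a set of $k$ of lower density at least $b'$.

The variables $\varepsilon_{k,j}$ and $\varepsilon_{k',j}$ are independent when $|k-k'|>j$. Hence
$$\Big\|\sum_{k=1}^m(R_k-\E R_k)\Big\|_{L^2}\leq\sqrt m\sum_{j\geq1}\sqrt{2j+1}\,(\rho/c)^j=O(\sqrt m).$$
Apply Chebyshev's inequality and the Borel--Cantelli lemma along the squares, and use $R_k\geq0$ between consecutive squares. This gives
$$\limsup_{m\to\infty}\frac1m\sum_{k=1}^mR_k\leq\frac{2\rho}c\quad\text{almost surely}.$$
Thus $\{k:R_k>c\}$ has upper density at most $2\rho/c^2\leq b'-b$, and $J(\omega)$ has lower density at least $b$. For an arbitrary strictly increasing sequence, apply this to its terms with index divisible by $n_0$.

\medskip\noindent{\bf Step 3.} In this step we prove (b) and (c).

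Take $u_k=v_k=kn$ for all $k\in\Z$. The formula for $\kappa_{k,j}$ in \eqref{cluster} defines $\varepsilon_{k,j}$ for all $k\in\Z$ and $j\geq1$, and $\varepsilon_{k,j}(\omega)=\varepsilon_{0,j}(\theta^{kn}\omega)$. Define $J(\omega)\subset\Z$ as in Step 1, but with the full series $R_k=\sum_{j\geq1}c^{-j}\varepsilon_{k,j}$. Then $J(\theta^n\omega)=J(\omega)-1$. By \eqref{nzero} and Markov's inequality, $\PP(0\in J)\geq b$. Since $\theta^n$ is ergodic, $J(\omega)$ almost surely has density $\PP(0\in J)$, in each time direction.

The full series dominates its partial sums, so the induction of Step 1 can be started at any time $-mn$. Thus for each $s$ and $m$ there is an orbit $(x_t)_{t\geq-mn}$ with $x_{kn}\in C_{s(k)}$ for all $k\in J(\omega)$, $k>-m$. Put $C_*=\bigcup_iC_i$. For a fixed $t$, choose $k\in J(\omega)$ with $kn\leq t$. For all large $m$ the point $x_t$ lies in the compact set $\phi_{kn,t}C_*$. A diagonal argument and the continuity of the maps give a complete orbit with itinerary $s$. This proves (b).

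Suppose the maps are injective, and set
$$K(\omega)=\bigcap_{k\in J(\omega),\,k<0}\phi_{kn,0}\,C_*\ \cap\bigcap_{k\in J(\omega),\,k\geq0}\phi_{0,kn}^{-1}\,C_*.$$
This family has a Borel graph and compact fibers, so it is a random compact set. It consists of the points $x_0$ of the complete orbits with $x_{kn}\in C_*$ for all $k\in J(\omega)$, and $x_0$ determines the orbit. Therefore $\phi(n,\omega)K(\omega)=K(\theta^n\omega)$, and the itinerary map is well defined and equivariant. It is onto by (b). For each $k\in J(\omega)$, the sets $\{x_0\in K(\omega):x_{kn}\in C_i\}$ form a partition of $K(\omega)$ into finitely many compact sets. So the itinerary map is continuous. \qed

\subsection{Proof of Theorem \ref{main3}}\label{s43}
In this subsection $X=\R^d$, $\phi^t$ is the stochastic flow of \eqref{sde}, and $\sP^t$ is the two-point semigroup in continuous time. The noise is additive and (E1) holds, so solutions exist for all positive times for every continuous driving path, and depend continuously on that path. The time-$\tau$ maps are therefore an injective i.i.d.\ continuous random dynamical system, with $\Omega_0$ the space of paths on $[0,\tau]$. Put $F(x)=B(x,x)-Ax$. We divide the proof into four steps.

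\medskip\noindent{\bf Step 1.} In this step we prove irreducibility and minorization.

Let $\mathcal M$ be one of the manifolds $\R^d$, $X^{(2)}$ and $\R^d\times\R P^{d-1}$. The flow induces a diffusion on $\mathcal M$: the one-point, the two-point, or the projective process. The group $\mathcal G=SL_d(\R)\ltimes\R^d$ acts transitively on $\mathcal M$.

\begin{claim}\label{minor}
For every $t>0$, this diffusion lies at time $t$ in any given nonempty open set with positive probability, from any initial point. Moreover, there is a probability measure $\nu_t$ such that, for each compact set of initial points, the time-$t$ transition probabilities are bounded below by a fixed positive multiple of $\nu_t$.
\end{claim}

\begin{proof}
Let $\mathcal S$ be the set of maps which are $C^1_{\rm loc}$ limits of solution maps of \eqref{sde}, driven by continuous paths over time intervals whose lengths tend to zero. It is closed under composition and under limits. Fast linear paths show that it contains the translations $\mathsf t_e$ with $e\in E_0$.

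Let $\psi^u$ be the flow of $F$, and suppose that $\mathsf t_{se}\in\mathcal S$ for all real $s$. For $u\geq0$, the map $\mathsf t_{-se}\circ\psi^{u/s^2}\circ\mathsf t_{se}$ is the time-$u$ map of the field $s^{-2}F(x+se)$. As $s\to\infty$ this field tends to the constant $B(e,e)$. Hence $\mathsf t_{uB(e,e)}\in\mathcal S$. For null vectors $e,e'$ we have $B(e\pm e',e\pm e')=\pm B_ee'$. By induction and (E2), $\mathcal S$ contains all translations.

If $e$ is null, then $\mathsf t_{-se}\circ\psi^{u/s}\circ\mathsf t_{se}$ tends in the same way to the time-$u$ map of the affine field $B_ex-Ae$. Composing with a translation gives $\exp(uB_e)\in\mathcal S$, and the same holds for $-e$. The null vectors span $\R^d$, so by (E3) these one-parameter groups generate a group containing $SL_d(\R)$. Thus $\mathcal S\supset\mathcal G$.

To reach a given open set at time $t$, follow $\psi$ until just before time $t$, and then approximate a suitable element of $\mathcal G$. Brownian motion stays uniformly close to this driving path with positive probability. This proves the first assertion.

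Next let $\mathcal I$ be the smallest Lie algebra of vector fields on $\R^d$ which contains the constant fields in $E_0$ and is stable under bracket with $F$. For constant fields we have $[e,F]=B_ex-Ae$ and $[e',[e,F]]=B_ee'$. So by (E2) and (E3), $\mathcal I$ contains the Lie algebra of $\mathcal G$. Lifting vector fields to $\mathcal M$ preserves brackets, and $\mathcal G$ acts transitively. Hence the parabolic H\"ormander condition holds on $\mathcal M$, and the transition probabilities have a jointly smooth density \cite{IK}.

The density at time $t/2$ is bounded below on some product $O\times O'$ of nonempty open sets. The probability of lying in $O$ at time $t/2$ is positive and lower semicontinuous in the initial point, so it is bounded below on compact sets. The Markov property gives the second assertion.
\end{proof}

In particular each of the three processes has at most one stationary measure.

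\medskip\noindent{\bf Step 2.} In this step we establish moment bounds and uniform expansion.

Let $a>0$ be the least eigenvalue of $A$, and let $\mathfrak q=\mathrm{tr}(GG^*)$. By It\^o's formula and (E1),
\begin{equation}\label{second}
\E|x_t|^2\leq e^{-2at}|x_0|^2+\frac{\mathfrak q}{2a}.
\end{equation}
So the one-point and projective processes have stationary measures. Denote them by $\varrho$ and $\nu$.

For $t>0$ apply It\^o's formula to $\vartheta(s)|x_s|^2$, where $\vartheta(s)=\frac12(1+e^{-a(t-s)})$. We have $\vartheta\leq1$ and $2a\vartheta-\vartheta'\geq a$, and the martingale part has quadratic variation at most $4\mathfrak q\int|x_s|^2ds$. With $\vartheta_t=\frac12(1+e^{-at})$, the exponential supermartingale gives, for $0<\eta\leq a/(4\mathfrak q)$,
$$\E\exp\Big(\eta|x_t|^2+\frac{\eta a}2\int_0^t|x_s|^2ds\Big)\leq\exp\big(\eta\vartheta_t|x_0|^2+\eta\mathfrak qt\big).$$
For two solutions put $S_t=|x_t|^2+|y_t|^2$ and $\eta_1=a/(8\mathfrak q)$. By the Cauchy--Schwarz inequality, for $0<\eta\leq\eta_1$,
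\begin{equation}\label{expo}
\E\exp\Big(\eta S_t+\frac{\eta a}2\int_0^tS_s\,ds\Big)\leq\exp\big(\eta\vartheta_tS_0+2\eta\mathfrak qt\big).
\end{equation}
The difference $z=x-y$ solves $\dot z=(B_{(x+y)/2}-A)z$. Hence, for a constant $C_1$,
\begin{equation}\label{logz}
\Big|\frac d{dt}\log|z_t|\Big|\leq\frac a2S_t+C_1.
\end{equation}
Put $C_2=C_1+2\mathfrak q$ and $\Lambda_t=4C_2t+4$.

\begin{claim}\label{expand}
As $t\to\infty$, $\frac1t\E\log|D\phi^t(x)v|\to\lambda_1$ uniformly over $|x|^2\leq\Lambda_t$ and $|v|=1$.
\end{claim}

\begin{proof}
The quantity in question is the integral of $\chi(x,v)=\langle(B_x-A)v,v\rangle$ against the average over $[0,t]$ of the laws of the projective process. By \eqref{second}, and since $\Lambda_t=O(t)$, these averages have uniformly bounded second moments in $x$. So they are tight. Every limit point as $t\to\infty$ is stationary, and hence equals $\nu$. Since $|\chi|\leq\mathrm{const}\,(1+|x|)$, the integrals converge uniformly to $\int\chi\,d\nu$.

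To identify this limit, choose $x$ with law $\varrho$ and $v$ uniformly on the sphere. By the multiplicative ergodic theorem, $\frac1t\log|D\phi^t(x)v|\to\lambda_1$ almost surely. These variables are bounded in $L^2$, so their expectations also tend to $\lambda_1$. By dominated convergence the same expectations tend to $\int\chi\,d\nu$.
\end{proof}

\medskip\noindent{\bf Step 3.} In this step we construct the weight $V$ and verify (H1) and (H2).

Put $\Psi_t=S_t-\log|z_t|$. By \eqref{expo} and \eqref{logz}, for $0<\eta\leq\eta_1$ and all $t>0$,
\begin{equation}\label{psi}
\E e^{\eta(\Psi_t-\Psi_0)}\leq\exp\big(-\eta(1-\vartheta_t)S_0+\eta C_2t\big).
\end{equation}
By Claim \ref{expand} and the assumption $\lambda_1>0$, we can fix $t_*$ such that $\vartheta_{t_*}\leq3/4$ and
$$\E\log|D\phi^{t_*}(x)v|\geq\frac{\mathfrak q}a+3\quad\text{whenever }|x|^2\leq\Lambda_{t_*},\ |v|=1.$$
Write $\Delta=\Psi_{t_*}-\Psi_0$. By \eqref{expo} and \eqref{logz}, both $\E e^{\eta_1|\Delta|}$ and $\E e^{\eta_1|\log(|z_{t_*}|/|z_0|)|}$ are bounded on $\{S_0\leq\Lambda_{t_*}\}$.

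If $(x_0,y_0)\to(x,x)$ and $z_0/|z_0|\to v$, then $|z_{t_*}|/|z_0|\to|D\phi^{t_*}(x)v|$ for each driving path. By uniform integrability and compactness, there is $\delta>0$ such that
$$\E\log\frac{|z_{t_*}|}{|z_0|}\geq\frac{\mathfrak q}a+2\quad\text{on the set }\ \mathcal D=\{S_0\leq\Lambda_{t_*},\ 0<|z_0|\leq\delta\}.$$
By \eqref{second}, $\E S_{t_*}-S_0\leq\mathfrak q/a$. Therefore $\E\Delta\leq-2$ on $\mathcal D$. Using $e^{u}\leq1+u+u^2e^{|u|}$, we find $\alpha\in(0,\min\{1,\eta_1/2\})$ such that
$$\E e^{\alpha\Delta}\leq1-2\alpha+\mathrm{const}\cdot\alpha^2\leq e^{-\alpha}\quad\text{on }\mathcal D.$$
On $\{S_0\geq\Lambda_{t_*}\}$, \eqref{psi} also gives $\E e^{\alpha\Delta}\leq e^{-\alpha}$. The rest of $X^{(2)}$ is relatively compact in $X^{(2)}$, and there $\E e^{\alpha\Psi_{t_*}}$ is bounded by \eqref{psi}. Similarly, \eqref{expo} gives $\E e^{\alpha S_{t_*}}\leq e^{-\alpha}e^{\alpha S_0}+\mathrm{const}$. Thus the function
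$$V(x,y)=\big(1+|x-y|^{-\alpha}\big)\,e^{\alpha(|x|^2+|y|^2)}$$
satisfies $\sP^{t_*}V\leq e^{-\alpha}V+\mathrm{const}$. Also $\sP^tV\leq\mathrm{const}\cdot V$ for $0\leq t\leq t_*$, by \eqref{expo} and \eqref{psi}.

The sublevel sets of $V$ are compact in $X^{(2)}$, so Claim \ref{minor} gives a minorization on each of them. By Harris' theorem \cite{HM}, this drift condition and minorization imply that $\sP^{t_*}$ has a unique invariant probability measure $\pi$, and that (H1) holds along the multiples of $t_*$. By uniqueness, $\pi$ is invariant under every $\sP^t$. The bound for $t\leq t_*$ then gives (H1) for all times.

Let $\lambda$ be the uniform measure on the unit ball. Since $\alpha<1$,
$$\int V(x,x')\,d\lambda(x')\leq\mathrm{const}\cdot e^{\alpha|x|^2}\leq\mathrm{const}\cdot V(x,y),$$
which is (H2). By Claim \ref{minor}, $\pi$ has full support. Hence $\beta(U_1,U_2)>0$ for any two disjoint balls.

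\medskip\noindent{\bf Step 4.} In this step we treat the Galerkin--Navier--Stokes equations.

In the Fourier coordinates of the vorticity, the truncation to the modes $k\in\Z^2$ with $0<|k|_\infty\leq N$ has the form \eqref{sde}. The matrix $A$ is diagonal, with entries equal to the viscosity times $|k|^2$. Conservation of enstrophy gives (E1).

Let $H_k$ be the span of $\cos(k\cdot\,)$ and $\sin(k\cdot\,)$. All vectors of $H_k$ are null, and $E_0$ is the sum of the spaces $H_k$ over the forced modes. Put
$$c_{kl}=\langle k^\perp,l\rangle\big(|l|^{-2}-|k|^{-2}\big).$$
If $c_{kl}\neq0$ and $k+l$ is a retained mode, then the symmetrized nonlinearity sends the complex exponentials with frequencies $k$ and $l$ to a nonzero multiple of the one with frequency $k+l$. So the vectors $B_ee'$ with $e\in H_k$ and $e'\in H_l$ span a space containing $H_{k+l}$. The forcing is called hypoelliptic in \cite{BP,HZ} when every retained mode is reached from the forced modes by such steps. This gives (E2).

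For $N\geq392$, Bedrossian and Punshon-Smith \cite{BP} proved that the matrices $B_e$ generate $\mathfrak{sl}_d$. Their computation is made after complexification, which does not affect this property. Using \cite{BBP2}, they deduced that $\lambda_1>0$ for hypoelliptic forcing and sufficiently small viscosity. So all the hypotheses of the first part hold.

Finally, take $\tau=1$ and two disjoint closed balls $U_1,U_2$, and apply Theorem \ref{main2}(b). For almost every $\omega$, the set of times $\{kn:k\in J(\omega),\ k\geq0\}$ has positive density. Every itinerary through $U_1,U_2$ at these times is realized by an initial point. By Fubini's theorem, such a set of times exists for almost every forward Brownian path. This is the full horseshoe conjectured in \cite{HZ}. \qed

\begin{thebibliography}{99}

\bibitem{Au} T. Austin, Measure concentration and the weak Pinsker property, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 128 (2018), 1--119.

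\bibitem{BS} P. Baxendale and D. Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab. Theory Related Fields} 80 (1988), 169--215.

\bibitem{BBP1} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations, \emph{Ann. Probab.} 50 (2022), 241--303.

\bibitem{BBP2} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations, \emph{Invent. Math.} 227 (2022), 429--516.

\bibitem{BP} J. Bedrossian and S. Punshon-Smith, Chaos in stochastic 2d Galerkin--Navier--Stokes, \emph{Comm. Math. Phys.} 405 (2024).

\bibitem{BCG} A. Blumenthal, M. Coti Zelati and R. Gvalani, Exponential mixing for random dynamical systems and an example of Pierrehumbert, \emph{Ann. Probab.} 51 (2023), 1559--1601.

\bibitem{DKK} D. Dolgopyat, V. Kaloshin and L. Koralov, Sample path properties of the stochastic flows, \emph{Ann. Probab.} 32 (2004), 1--27.

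\bibitem{DKR} D. Dolgopyat, A. Kanigowski and F. Rodriguez Hertz, Exponential mixing implies Bernoulli, \emph{Ann. of Math.} 199 (2024), 1225--1292.

\bibitem{HM} M. Hairer and J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{HL} W. Huang and K. Lu, Entropy, chaos, and weak horseshoe for infinite-dimensional random dynamical systems, \emph{Comm. Pure Appl. Math.} 70 (2017), 1987--2036.

\bibitem{HZ} W. Huang and J. Zhang, Full-horseshoes for Galerkin truncations of the 2D Navier--Stokes equation with degenerate stochastic forcing, arXiv:2303.05027.

\bibitem{IK} K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 235--254.

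\bibitem{JK} V. Jurdjevic and I. Kupka, Polynomial control systems, \emph{Math. Ann.} 272 (1985), 361--368.

\bibitem{Ka1} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 51 (1980), 137--173.

\bibitem{Ka2} A. Katok, Smooth non-Bernoulli K-automorphisms, \emph{Invent. Math.} 61 (1980), 291--299.

\bibitem{Ki} J. Kieffer, A simple development of the Thouvenot relative isomorphism theory, \emph{Ann. Probab.} 12 (1984), 204--211.

\bibitem{KW} Y. Kifer and B. Weiss, Generating partitions for random transformations, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1813--1830.

\bibitem{LTT} J. Lamb, G. Tenaglia and D. Turaev, Horseshoes for a class of nonuniformly expanding random dynamical systems on the circle, arXiv preprint, 2023.

\bibitem{LT} W. Lin and X. Tian, Realizing prescribed entropy functions by smooth diffeomorphisms of closed manifolds of dimension at least three, arXiv:2608.15825.

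\bibitem{LTZ} C. Liu, F. Tan and J. Zhang, Mean Li--Yorke chaos along any infinite sequence for infinite-dimensional random dynamical systems, arXiv preprint, 2022.

\bibitem{OW} D. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987), 1--141.

\bibitem{Pe} Ya. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, \emph{Russian Math. Surveys} 32 (1977), no. 4, 55--114.

\bibitem{Sh} P. Shields, Almost block independence, \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 119--123.

\bibitem{Te} G. Tenaglia, Abundance of typical horseshoes for the random standard map, arXiv:2609.12908.

\bibitem{Th} J.-P. Thouvenot, Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli, \emph{Israel J. Math.} 21 (1975), 177--207.

\end{thebibliography}

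\end{document}
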